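\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Harnack inequalities for all convex solutions]{Differential Harnack inequalities for all convex solutions of inverse-concave flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every open convex set, bounded or not, has a unique weak evolution by any positive power $\alpha$ of an inverse-concave function of curvature, and that the $(1+\alpha)$-th root of its arrival time is concave. Andrews' differential Harnack inequality therefore holds on every smooth convex solution, with no assumption of compactness, bounded curvature, uniform ellipticity or strict convexity. Anisotropic speeds are allowed under a continuity condition which cannot be dropped. For homogeneous speeds and $\alpha\ge1$ we prove a converse: if the concavity holds for every anisotropic multiple of the speed, then the speed is inverse-concave.
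\end{abstract}

\maketitle

\section{Avoidance principles for Minkowski combinations}

Bourni and Langford \cite{BL} showed that the arrival time of an inverse-concave flow is power concave when the solution is smooth and contracts to a point. We aim to prove this for the evolution of an arbitrary convex set (Theorem \ref{thm:main}), and then to find out which hypotheses on the speed are really needed. Our tool is a relative of Korevaar's concavity maximum principle \cite{Ko}. It compares a Minkowski combination of subsolutions with a supersolution, and it sees the curvature only at points where a ball touches. This is why no curvature bound will be required.

By a \emph{speed} we mean a continuous function $F(\nu,A)\ge0$ of a unit vector $\nu\in S^n$ and a symmetric form $A$ on $\nu^\perp$ which is non-decreasing in $A$. We consider boundaries in $\R^{n+1}$ moving with velocity $-F(\nu,A)\nu$, where $\nu$ is the outward normal and $A$ is the second fundamental form. For $q\in\R^{n+1}\setminus\{0\}$ and a symmetric form $X$ on $\R^{n+1}$, set
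\[
\F(q,X):=|q|\,F\big(q/|q|,\,X|_{q^\perp}/|q|\big).
\]

We identify a family $\{E_t\}_{t\in[0,T)}$ of proper, possibly empty, subsets of $\R^{n+1}$ with its track $E\subset\R^{n+1}\times[0,T)$. Closures, interiors and complements of tracks are taken in $\R^{n+1}\times[0,T)$. \emph{All families are non-increasing in $t$.} In the following definitions, $\phi(x,t)$ is any $C^2$ function, $D$ is the spatial derivative, and only points with $t>0$ and $D\phi\ne0$ are considered.
\begin{itemize}
\item A \emph{subsolution} is a closed track $K$ such that $\phi_t\ge\F(D\phi,D^2\phi)$ at local maxima of $\phi|_K$.
\item A \emph{supersolution} is a family of open sets $U_t$ such that $t\mapsto\dist(x,\R^{n+1}\setminus U_t)$ is continuous for each $x$ (so $U$ is open), and $\phi_t\le\F(D\phi,D^2\phi)$ at local minima of $\phi|_{U^c}$.
\item A \emph{solution} is a supersolution whose closure is a subsolution.
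\end{itemize}
These are set-theoretic viscosity solutions (cf.\ \cite{Il,IS}). By a \emph{smooth} solution we mean a family of domains whose boundaries move smoothly by $F$ and sweep out a properly embedded hypersurface of space-time. Since $F$ is monotone, a smooth solution is a solution.

Write $B_d$ for the open ball of radius $d$, and put $\Lambda(d):=1+\max_\nu F(\nu,\frac2dI)$. We will use the following property of a family $U$:
\begin{equation}\label{eq:balls}
B_d(x)\subset U_t\ \implies\ B_{d-\Lambda(d)h}(x)\subset U_{t+h}\quad\text{if }\ 0\le h<\min\Big\{\frac{d}{2\Lambda(d)},T-t\Big\}.
\end{equation}
For a non-increasing family, \eqref{eq:balls} implies the continuity required of a supersolution.

\begin{lemma}\label{lem:basic}
\textup{(i)} Every supersolution satisfies \eqref{eq:balls}.

\textup{(ii)} The closure of a union of subsolutions is a subsolution, and an increasing union of supersolutions is a supersolution, provided that the resulting slices are proper subsets of $\R^{n+1}$.
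\end{lemma}
\begin{proof}
(i) We may take $t=0$. Put $\Lambda=\Lambda(d)$ and $e(h)=\dist(x,\R^{n+1}\setminus U_h)$. If the claim fails, then by continuity there are $\bar h<\tau<T$ with $e(\bar h)<d-\Lambda\bar h$ and $e(\tau)>d/2$. For small $\eta>0$, the function $\phi=|z-x|+\Lambda t+\eta/(\tau-t)$ attains a minimum less than $d$ on $U^c\cap\{t<\tau\}$. At that point $t>0$ and $|z-x|>d/2$, so $\Lambda<\phi_t\le F(\nu,I/|z-x|)<\Lambda$, which is absurd.

(ii) Modify $\phi$ by a quartic term so that its extremum is strict. The extremum point is then a limit of local extremum points of $\phi$ on members of the union (or on their complements), and the inequality passes to the limit. Property \eqref{eq:balls} passes to increasing unions, since closed balls are compact.
\end{proof}

\begin{theorem}\label{thm:avoid}
Let $\lambda_1,\dots,\lambda_m>0$, and let $F,F_1,\dots,F_m$ be speeds such that $F(\nu,A)\le\sum\lambda_iF_i(\nu,A_i)$ whenever
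\begin{equation}\label{eq:forms}
A\Big(\sum\lambda_i\xi_i,\sum\lambda_i\xi_i\Big)\le\sum\lambda_iA_i(\xi_i,\xi_i)\quad\text{for all }\ \xi_1,\dots,\xi_m\in\nu^\perp.
\end{equation}
Let $K^i$ be subsolutions for $F_i$ and let $U$ be a supersolution for $F$, all on $[0,T)$. If $d>0$ and the inclusion
\[
\lambda_1K^1_t+\dots+\lambda_mK^m_t+B_d\subset U_t
\]
holds at $t=0$, then it holds for all $t\in[0,T)$.
\end{theorem}
\begin{proof}
Put $\Lambda=\Lambda(d)$ and fix a positive $\tau<\min\{T,d/(2\Lambda)\}$. It suffices to prove the inclusion for $t<\tau$, since the step can be repeated with the same $d$. Let $\mathcal O$ be the set of tuples of points $(x_i,t_i)\in K^i$ and $(z,t)\in U^c\cap\{t<\tau\}$, and write $p:=z-\sum\lambda_ix_i$. Since $x_i\in K^i_0$, \eqref{eq:balls} gives
\[
|p|\ge d-\Lambda t>d/2\quad\text{on }\ \mathcal O.
\]

Suppose that the inclusion fails. Then $|p|<d$ at some point of $\mathcal O$ with $t_1=\dots=t_m=t$. Fix $\eta,\gamma>0$ so that $|p|+\eta/(\tau-t)<d-2\gamma$ at that point, and fix $\epsilon>0$ so that $\sqrt{2\epsilon d}<\min\{\gamma/\Lambda,T-\tau\}$. With $\langle x\rangle:=\sqrt{1+|x|^2}$, consider
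\[
\varphi:=|p|+\frac{\eta}{\tau-t}+\frac1{2\epsilon}\sum(t_i-t)^2+\delta\Big(\langle z\rangle+\sum\langle x_i\rangle\Big).
\]
For all small $\delta>0$ we have $\inf_{\mathcal O}\varphi<d-\gamma$. Wherever $\varphi<d-\gamma$,
\[
\gamma/\Lambda<t<\tau-\eta/d\quad\text{and}\quad|t_i-t|<\sqrt{2\epsilon d}.
\]
So the infimum is attained, at a point where all of the times are positive. The space-time Hessian $H$ of $\varphi$ at this point is bounded independently of $\delta$.

We apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact factors of $\mathcal O$. It provides symmetric space-time matrices $X_1,\dots,X_m,X$ satisfying
\begin{equation}\label{eq:sums}
-(1+\|H\|)I\le\diag(X_1,\dots,X_m,X)\le H+H^2
\end{equation}
with the following property. Each matrix, paired with the gradient of $\varphi$ in the corresponding variables, is a limit of $2$-jets of functions having local minima on the corresponding factor, at points which tend to the minimum point.

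From now on we restrict these matrices to spatial directions. Put $\nu=p/|p|$ and $b_i=(t_i-t)/\epsilon$. The definitions of sub- and supersolution give
\[
-b_i\ge\F_i\big(\lambda_i\nu+O(\delta),-X_i\big)\quad\text{and}\quad\frac{\eta}{(\tau-t)^2}-\sum b_i\le\F\big(\nu+O(\delta),X\big).
\]
Hence
\begin{equation}\label{eq:strict}
\frac{\eta}{\tau^2}+\sum\F_i\big(\lambda_i\nu+O(\delta),-X_i\big)\le\F\big(\nu+O(\delta),X\big).
\end{equation}
If $\zeta=\sum\lambda_i\xi_i$, then the spatial vector $\Xi=(\xi_1,\dots,\xi_m,\zeta)$ lies in the kernel of the Hessian of $|p|$. So $H\Xi=O(\delta)|\Xi|$, and \eqref{eq:sums} yields
\[
X(\zeta,\zeta)+\sum X_i(\xi_i,\xi_i)\le O(\delta)|\Xi|^2.
\]

Now let $\delta\to0$. The points may escape to infinity, but $\nu$, $X_i$ and $X$ converge along a subsequence. In the limit, the restrictions $A$ of $X$ and $A_i$ of $-X_i/\lambda_i$ to $\nu^\perp$ satisfy \eqref{eq:forms}, while \eqref{eq:strict} becomes
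\[
\eta/\tau^2+\sum\lambda_iF_i(\nu,A_i)\le F(\nu,A).
\]
This contradicts the hypothesis on the speeds.
\end{proof}

\begin{remark}
For $m=1$, $\lambda_1=1$ and $F_1=F$, this is the usual avoidance principle. Multi-point arguments for viscosity solutions go back to Giga, Goto, Ishii and Sato \cite{GGIS} and to Alvarez, Lasry and Lions \cite{ALL}. Minkowski combinations of solutions to parabolic Dirichlet problems, including combinations in a power of the time variable, were studied by Ishige, Liu and Salani \cite{ILS}. Here the useful freedom is that the speeds may differ and that the weights need not add up to one.
\end{remark}

\section{Flows by inverse-concave functions of curvature}

Fix $\alpha>0$. Let $f(\nu,A)$ be a positive function, defined for positive definite $A$ and non-decreasing in $A$. Following \cite{An07,BL}, we say that $f$ is \emph{inverse-concave} if
\[
f_*(\nu,r):=f(\nu,r^{-1})^{-1}
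\]
is concave in $r$. Since $f_*$ is positive, this implies
\begin{equation}\label{eq:subhom}
f_*(\nu,\mu r)\ge\mu f_*(\nu,r)\quad\text{for }\ 0<\mu\le1,
\end{equation}
or equivalently $f(\nu,\mu A)\ge\mu f(\nu,A)$. Of course, \eqref{eq:subhom} also holds for every one-homogeneous $f$. We extend $f^\alpha$ to all symmetric forms by
\[
F(\nu,A):=\inf\{f^\alpha(\nu,B):B>0,\ B\ge A\},
\]
and call $f$ \emph{admissible} if $F$ is continuous. In that case $F$ is a speed.

Admissibility is automatic if $f$ depends only on the principal curvatures $\kappa$ and satisfies \eqref{eq:subhom} (cf.\ \cite[Lemma 1]{AMZ}). Indeed, $F(\kappa)=\lim_{\epsilon\searrow0}f^\alpha(\kappa_++\epsilon)$ in that case. For fixed $\epsilon>0$ and $\mu<1$, every $\kappa'$ near $\kappa$ satisfies $\mu\kappa_+\le\kappa'_+\le\kappa_++\epsilon$, and hence $\mu^\alpha F(\kappa)\le F(\kappa')\le f^\alpha(\kappa_++2\epsilon)$.

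If $f$ is such a function, then $f(a(\nu)Aa(\nu))$ is admissible for every continuous field $a(\nu)$ of positive definite endomorphisms; this covers anisotropic mean curvature flow. A function $f(\nu,\kappa)$ satisfying \eqref{eq:subhom} is admissible if it extends continuously to $S^n\times[0,\infty)^n$.

\begin{lemma}\label{lem:algebra}
Suppose that $f$ is inverse-concave, or that $m=1$ and $f$ satisfies \eqref{eq:subhom}. Let $\lambda_i,s_i>0$, with $\sum\lambda_i\le1$, and set $s:=\sum\lambda_is_i$. Then \eqref{eq:forms} implies
\[
s^{1+\alpha}F(\nu,A)\le\sum\lambda_is_i^{1+\alpha}F(\nu,A_i).
\]
\end{lemma}
\begin{proof}
Take any positive definite $B_i\ge A_i$, and set $r:=\sum\lambda_iB_i^{-1}$ and $\psi_i:=f_*(\nu,B_i^{-1})$. As in \cite{ALL,BL}, choosing $\xi_i=B_i^{-1}r^{-1}\xi$ in \eqref{eq:forms} gives $A\le r^{-1}$. By concavity and \eqref{eq:subhom},
\[
F(\nu,A)\le f_*(\nu,r)^{-\alpha}\le\Big(\sum\lambda_i\psi_i\Big)^{-\alpha}.
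\]
On the other hand, H\"older's inequality gives
\[
s^{1+\alpha}\le\Big(\sum\lambda_is_i^{1+\alpha}\psi_i^{-\alpha}\Big)\Big(\sum\lambda_i\psi_i\Big)^{\alpha}.
\]
Multiply the two inequalities and take the infimum over the $B_i$.
\end{proof}

Theorem \ref{thm:avoid} needs a positive initial distance. We create one by a dilation, a familiar device for star-shaped fronts (cf.\ \cite{BSS}).

\begin{proposition}\label{prop:compare}
Let $f$ be admissible and as in Lemma \ref{lem:algebra}, and let $\lambda_i>0$ with $\sum\lambda_i=1$. Let $K^i$ be subsolutions and $U$ a supersolution on $[0,T)$, with $U_0$ non-empty and convex and $\sum\lambda_iK^i_0\subset\overline{U_0}$. Given $(x_i,t_i)\in K^i$, set
\[
x:=\sum\lambda_ix_i\quad\text{and}\quad t:=\Big(\sum\lambda_it_i^{\frac1{1+\alpha}}\Big)^{1+\alpha}.
\]
If every $t_i$ is positive, then $(x,t)\in\overline U$. If every $(x_i,t_i)$ is an interior point of $K^i$, then $(x,t)\in U$.
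\end{proposition}
\begin{proof}
After translating all of the families, we may assume that $B_\rho\subset U_0$. For $\mu\in(0,1)$, convexity gives
\[
\sum\mu\lambda_iK^i_0+B_{(1-\mu)\rho}\subset U_0.
\]
Suppose that every $t_i$ is positive. Then $\tau\mapsto K^i_{t_i\tau}$ is a subsolution for the speed $t_iF$, and $\tau\mapsto U_{\mu^{1+\alpha}t\tau}$ is a supersolution for the speed $\mu^{1+\alpha}tF$. By Lemma \ref{lem:algebra}, with weights $\mu\lambda_i$ and $s_i=t_i^{1/(1+\alpha)}$, Theorem \ref{thm:avoid} applies. At $\tau=1$ it gives
\[
(\mu x,\mu^{1+\alpha}t)\in U.
\]
The first claim follows as $\mu\to1$. For the second, we may increase the $t_i$ slightly to make them positive. We then apply the last display to the points $(x_i/\mu,t_i/\mu^{1+\alpha})$, which lie in $K^i$ for $\mu$ close to $1$.
\end{proof}

The \emph{arrival time} of a solution $\{\Omega_t\}_{t\ge0}$ with $\Omega_0=\Omega$ is the function
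\[
u_\Omega(x):=\sup\{t:x\in\Omega_t\}\in(0,\infty],\quad x\in\Omega.
\]
Note that $\Omega_t=\{u_\Omega>t\}$. We write
\[
w_\Omega:=\big((1+\alpha)u_\Omega\big)^{\frac1{1+\alpha}},
\]
with the convention that $w_{\R^{n+1}}\equiv\infty$.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, let $f$ be admissible, and let $\Omega\subsetneq\R^{n+1}$ be any non-empty, open, convex set.
\begin{itemize}
\item[(i)] If $f$ satisfies \eqref{eq:subhom}, then there is a solution $\{\Omega_t\}_{t\ge0}$ with $\Omega_0=\Omega$. Every solution on an interval $[0,T)$ which starts from $\Omega$ is its restriction.
\item[(ii)] If $f$ is inverse-concave, then $w_\Omega$ is concave. In particular, every $\Omega_t$ is convex. More generally, if $\Omega'$ is a second such set and $\lambda\in(0,1)$, then
\begin{equation}\label{eq:BM}
w_{(1-\lambda)\Omega+\lambda\Omega'}\big((1-\lambda)x+\lambda y\big)\ge(1-\lambda)w_\Omega(x)+\lambda w_{\Omega'}(y)
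\end{equation}
for all $x\in\Omega$ and $y\in\Omega'$.
\end{itemize}
\end{theorem}
\begin{proof}
Uniqueness is the case $m=1$ of Proposition \ref{prop:compare}, and \eqref{eq:BM} is the case $m=2$. Taking $\Omega'=\Omega$ in \eqref{eq:BM} gives the concavity of $w_\Omega$.

For existence we use Perron's method \cite{Is}. Let $K$ be the closure of the union of all subsolutions on $[0,\infty)$ whose initial slices lie in $\overline\Omega$. By Lemma \ref{lem:basic}, $K$ is the largest such subsolution. Since $\overline\Omega\times\{0\}$ is one of them, $K_0=\overline\Omega$. Let $U$ be the interior of $K$.

Suppose that $B_d(x)\subset K_t$, and put $\Lambda=\Lambda(d)$. The union of $K$ with the truncated cone
\[
\big\{(y,t+h):0\le h\le d/(2\Lambda),\ |y-x|\le d-\Lambda h\big\}
\]
is a subsolution. Indeed, at a test point of the cone with $h>0$ we have $\phi_t\ge\Lambda|D\phi|$ and $D^2\phi\le\frac2d|D\phi|I$ on $D\phi^\perp$. So the cone lies in $K$. It follows that $U_0=\Omega$ and that $U$ satisfies \eqref{eq:balls}.

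Suppose next that $\phi|_{U^c}$ has a local minimum, equal to zero, at a point $P$ where $t>0$, $D\phi\ne0$ and $\phi_t>\F(D\phi,D^2\phi)$. Let $N$ be the closed space-time ball of small radius $\rho$ about $P$, and set
\[
\tilde\phi(Q):=\phi(Q)+|Q-P|^4-(\rho/2)^4,\qquad E:=N\cap\{\tilde\phi\le0\}.
\]
On $N$ we have $D\tilde\phi\ne0$ and $\tilde\phi_t>\F(D\tilde\phi,D^2\tilde\phi)\ge0$. Points $Q\in E$ with $|Q-P|>\rho/2$ satisfy $\phi(Q)<0$, and so lie in $K$. Hence $K\cup E$ is non-increasing in time and is a subsolution, which forces $E\subset K$. But $P$ is an interior point of $E$ and $P\notin U$, a contradiction.

Thus $U$ is a supersolution. The first claim of Proposition \ref{prop:compare} now gives $\overline U=K$, so $U$ is a solution.
\end{proof}

For smooth solutions, we read off the differential Harnack inequality. Below, $F$ also denotes the value of the speed along the solution, and $\partial_t$ is taken along normal trajectories.

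\begin{corollary}\label{cor:Harnack}
Let $f$ be admissible and inverse-concave. Every smooth solution $\{\Omega_t\}_{t\in(t_0,T)}$ by non-empty convex sets satisfies
\begin{equation}\label{eq:Harnack}
\partial_tF+2\nabla_VF+A(V,V)+\frac{\alpha F}{(1+\alpha)(t-t_0)}\ge0\quad\text{for all }\ V\in T\partial\Omega_t.
\end{equation}
If $t_0=-\infty$, then this holds without the last term, and the arrival time itself is concave.
\end{corollary}
\begin{proof}
Start the flow at a time $t_0'\in(t_0,T)$ and put $s(t):=(t-t_0')^{1/(1+\alpha)}$. By Theorem \ref{thm:main}, the set $\{(x,s(t)):x\in\Omega_t,\ t_0'<t<T\}$ is convex. If $X$ is a local parametrization with $\partial_tX=-F\nu$, then $(X,s)$ parametrizes the lateral boundary of this set, with outward normal $N=(\nu,F/s')$. Along a curve $t\mapsto(X(x(t),t),s(t))$ with $x'=V$, convexity gives
\[
0\le-N\cdot\frac{d^2}{dt^2}(X,s)=A(V,V)+2\nabla_VF+\partial_tF-\frac{s''}{s'}F.
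\]
Now let $t_0'\searrow t_0$. If $t_0=-\infty$, the concavity of $u$ follows in the same limit, since
\[
t_0'+\Big(\sum\lambda_i(t_i-t_0')^{\frac1{1+\alpha}}\Big)^{1+\alpha}\to\sum\lambda_it_i.\qedhere
\]
\end{proof}

The equality case needs no global hypotheses either.

\begin{corollary}\label{cor:rigid}
In Corollary \ref{cor:Harnack}, suppose also that $f$ is smooth, that its derivative in $A$ is positive definite, and that $A>0$ along the solution. Suppose that equality holds in \eqref{eq:Harnack} for some $V$ at one point at time $t_1$.

If $t_0=-\infty$, then the solution is a translator. If $t_0>-\infty$, then there is a point $x_0$ such that
\[
\Omega_t-x_0=\Big(\frac{t-t_0}{t_1-t_0}\Big)^{\frac1{1+\alpha}}(\Omega_{t_1}-x_0)
\]
for all $t\le t_1$, and for all $t$ if $f$ is one-homogeneous.
\end{corollary}
\begin{proof}
Given $t'<t<t''$, Theorem \ref{thm:main} gives $(1-\lambda)\Omega_{t'}+\lambda\Omega_{t''}\subset\Omega_t\subset\Omega_{t'}$ for some $\lambda\in(0,1)$. So the recession cone of $\Omega_t$ is independent of $t$. Since $A>0$, the Gauss map is a diffeomorphism onto the set $G\subset S^n$ of directions interior to the polar of this cone. Thus $G$ is connected and independent of $t$.

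We follow Andrews \cite{An94} in using the support function $h$ on $G$. It satisfies $h_t=-f_*(\nu,r)^{-\alpha}$, where $r:=\overline\nabla{}^2h+hI$, and $-h_{tt}$ is the minimum over $V$ of the first three terms of \eqref{eq:Harnack}.

If $t_0$ is finite, put $s:=((1+\alpha)(t-t_0))^{1/(1+\alpha)}$ and $\theta:=s$. Otherwise, put $s:=t$ and $\theta:=1$. With $\beta(q):=(-q)^{-1/\alpha}$, the flow equation reads
\[
f_*(\nu,r)=\theta\,\beta(h_s),
\]
and \eqref{eq:Harnack} says that $y:=h_{ss}\le0$. Differentiating twice in $s$, we obtain
\[
\theta\beta'y_s-\dot f_*(\overline\nabla{}^2y+yI)+(2\theta_s\beta'+\theta\beta''y)\,y=\ddot f_*(r_s,r_s)\le0.
\]
Since $\beta'>0$, the strong maximum principle gives $y\equiv0$ for $t\le t_1$. At those times, $h=h_0+sh_1$, $r=r_0+sr_1$ and $f_*(\nu,r)=\theta\beta(h_1)$.

If $t_0=-\infty$, then the positivity of $r$ forces $r_1\le0$. Since $f_*(\nu,r)$ is independent of $s$ and $f_*$ is strictly increasing, $r_1=0$. So $h_1$ is linear and the solution translates.

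If $t_0$ is finite, then $r_0\ge0$, and \eqref{eq:subhom} gives
\[
f_*\big(\nu,\tfrac12r(s)+\tfrac12r_0\big)=f_*\big(\nu,r(s/2)\big)=\tfrac12f_*\big(\nu,r(s)\big)\le f_*\big(\nu,\tfrac12r(s)\big).
\]
So $r_0=0$, and $h_0=x_0\cdot\nu$ for some $x_0$. In both cases, the claims for $t>t_1$ follow from uniqueness.
\end{proof}

\begin{remark}
For closed, strictly convex solutions, \eqref{eq:Harnack} is due to Andrews \cite{An94}; see Hamilton \cite{Ha} for the mean curvature and Chow \cite{Ch} for powers of the Gauss curvature. The concavity of $w_\Omega$ was proved for compact mean curvature flows by Evans and Spruck \cite[Theorem 7.6]{ES}, and for smooth inverse-concave flows which contract to a point in \cite[Theorem 3.1]{BL}. Weak solutions out of bounded convex sets were constructed for a class of homogeneous isotropic speeds by Andrews, McCoy and Zheng \cite{AMZ}. Their examples show that solutions can keep flat sides or edges, and can collapse to discs instead of points. Theorem \ref{thm:main} allows all of these.

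For noncompact mean curvature flow, Hamilton's curvature bound was removed by Daskalopoulos and S\'aez \cite{DS} for entire graphs, and by Bourni, Langford and Lynch \cite[Proposition 3.2]{BLL} in general. For Gauss curvature flows asymptotic to a cylinder, see Choi, Choi and Daskalopoulos \cite{CCD}. These works approximate by smooth compact solutions.

The closest result for general speeds is due to Lynch \cite{Ly}. He proved \eqref{eq:Harnack} on noncompact solutions for $\alpha=1$ and smooth, isotropic, one-homogeneous $f$. He assumed bounded curvature, uniform ellipticity, a uniform strengthening of inverse-concavity, and scale invariant bounds for $\nabla A$ and $\nabla^2A$ (the last two conditions are relaxed for convex $f$). Corollary \ref{cor:Harnack} removes all of these hypotheses. Corollary \ref{cor:rigid} likewise removes bounded curvature, uniform ellipticity and strict inverse-concavity from his characterization of translators. Lynch also allows immersed hypersurfaces with $A\ge0$. By Sacksteder's theorem \cite{Sa}, the only complete ones which do not bound convex sets are cylinders over plane curves; we do not treat those.
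\end{remark}

\begin{remark}
Admissibility is not needed for smooth closed solutions with $A>0$, which is the setting of \cite{BL}. In the notation of Proposition \ref{prop:compare}, the difference of support functions
\[
h(\cdot,\mu^{1+\alpha}t\tau)-\mu\sum\lambda_ih(\cdot,t_i\tau)
\]
is positive at $\tau=0$. At a positive minimum on $S^n$, the radii of curvature satisfy $r\ge\mu\sum\lambda_ir_i$. So the proof of Lemma \ref{lem:algebra} shows that the minimum cannot decrease.
\end{remark}

\begin{remark}
Taking suprema in \eqref{eq:BM} gives a Brunn--Minkowski inequality: the $(1+\alpha)$-th root of the extinction time is concave under Minkowski combinations.

The exponent $1/(1+\alpha)$ is optimal for every one-homogeneous, admissible, inverse-concave $f$. Indeed, let $\Omega$ be a convex cone containing no line. It is not stationary, since its vertex can be touched from outside by a ball. So the concave function $w_\Omega$ is finite, and by uniqueness it is linear along rays.
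\end{remark}

\section{Flows by other functions of curvature}

We now ask whether the hypotheses on $f$ can be weakened. For \eqref{eq:BM} the answer is simple.

\begin{proposition}\label{prop:converse}
Let $\alpha>0$, and let $f$ be admissible and satisfy \eqref{eq:subhom}. If \eqref{eq:BM} holds for all bounded $\Omega$ and $\Omega'$, then $f$ is inverse-concave.
\end{proposition}
\begin{proof}
Consider a bounded, smooth, uniformly convex set with support function $h$ and radii of curvature $r$. Choose smooth positive functions $\Phi^-<f_*(\nu,r)^{-\alpha}<\Phi^+$ on $S^n$, as close together as we like. For a short time, $h-t\Phi^+$ and $h-t\Phi^-$ are the support functions of a subsolution and a supersolution. By Proposition \ref{prop:compare}, the solution has support function $h-tf_*(\nu,r)^{-\alpha}+o(t)$.

Fix $\nu$, and choose two such sets $\Omega,\Omega'$ with prescribed radii $r_0,r_1$ at $\nu$. Their combination has radii $r=(1-\lambda)r_0+\lambda r_1$ there. Put $s_i:=f_*(\nu,r_i)$ and $s:=(1-\lambda)s_0+\lambda s_1$. By \eqref{eq:BM},
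\[
(1-\lambda)\Omega_{\tau s_0^{1+\alpha}}+\lambda\Omega'_{\tau s_1^{1+\alpha}}\subset\big((1-\lambda)\Omega+\lambda\Omega'\big)_{\tau s^{1+\alpha}}.
\]
Comparing support functions at $\nu$ as $\tau\to0$ gives $s\ge s^{1+\alpha}f_*(\nu,r)^{-\alpha}$, that is, $f_*(\nu,r)\ge s$.
\end{proof}

The concavity of a single $w_\Omega$ cannot be tested by a short-time argument of this kind, because \eqref{eq:Harnack} has a large positive term near $t_0$. We look instead at large times, when the solution is close to an expander.

\begin{theorem}\label{thm:converse}
Let $\alpha\ge1$, and let $f$ be admissible, one-homogeneous and of class $C^2$ in $A$. The following are equivalent.
\begin{itemize}
\item[(i)] $f$ is inverse-concave.
\item[(ii)] For every smooth $g:S^n\to(0,\infty)$ and every bounded, open, convex $\Omega$, the function $w_\Omega$ associated with the speed $g(\nu)F(\nu,A)$ is concave.
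\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{thm:main}, applied to $g^{1/\alpha}f$, shows that (i) implies (ii).

If (ii) holds, then it also holds for unbounded $\Omega$. Indeed, the solutions starting from $\Omega\cap B_k$ increase with $k$ by Proposition \ref{prop:compare}. By Lemma \ref{lem:basic}, their union is the solution starting from $\Omega$, and concavity passes to the limit. So, assuming that (i) fails, it suffices to find $g$ and an unbounded convex $\Omega$ for which $w_\Omega$ is not concave.

\emph{Step 1: an ordinary differential equation.} Choose coordinates so that $\psi:=f_*(\nu_0,\cdot)$ is not concave, where $\nu_0=-e_{n+1}$. There are symmetric matrices $R>0$ and $Q$ with $\psi(R)=1$ and $\ddot\psi|_R(Q,Q)=2c>0$. By homogeneity, $\ddot\psi|_R(R,\cdot)=0$, so we may add a multiple of $R$ to $Q$ and assume that $Q>0$. As $\sigma\to\infty$,
\[
\psi(Q+\sigma R)=\sigma\psi(R+Q/\sigma)=\rho+(c+o(1))\rho^{-1},\quad\text{where }\ \rho:=\sigma+\dot\psi|_R(Q).
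\]
Define
\[
t(\sigma):=\int_0^\sigma\psi(Q+\varsigma R)^\alpha\,d\varsigma\quad\text{and}\quad s(\sigma):=\big((1+\alpha)t(\sigma)\big)^{\frac1{1+\alpha}}.
\]
Then $t'(\sigma)=\rho^\alpha+(\alpha c+o(1))\rho^{\alpha-2}$. Since $\alpha\ge1$, the difference $s^{1+\alpha}-\rho^{1+\alpha}$ tends to $+\infty$; it is also $o(\rho^\alpha)$. So $s-\rho$ is eventually positive and tends to zero, which no concave function can do. Fix $0<\sigma_1<\sigma_2<\sigma_3$ at which the concavity of $s$ is violated, and fix $T>t(\sigma_3)$. Let $\sigma(t)$ be the inverse of $t(\sigma)$, so that
\[
\sigma'=F\big(\nu_0,(Q+\sigma R)^{-1}\big).
\]

\emph{Step 2: a model solution.} For $q,y\in\R^n$, set $\gamma(q):=\frac12(1-Rq\cdot q)$, $E:=\{\gamma\ge0\}$ and
\[
v(y,t):=\max_{q\in E}\Big\{q\cdot y-\tfrac12Qq\cdot q+\sigma(t)\gamma(q)\Big\}.
\]
The expression in braces has Hessian $-(Q+\sigma R)$ in $q$, so its maximizer is unique. Hence $v$ is $C^1$, the maximizer is $Dv$, and
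\[
v_t=\sigma'\gamma(Dv),\qquad v(0,t)=\sigma(t)/2.
\]
Moreover, $v$ is convex in $y$ and $v-\frac12(Q+\sigma R)^{-1}y\cdot y$ is concave in $y$. Near any point where $\gamma(Dv)>0$, the function $v$ is quadratic in $y$, with $D^2v=(Q+\sigma R)^{-1}$.

\emph{Step 3: barriers.} Given $\epsilon>0$, consider the epigraph of $\epsilon\phi(y,t)$. At a point where $D\phi=q$, its outward normal is $\nu_\epsilon(q)=(\epsilon q,-1)/W$, where $W=\sqrt{1+\epsilon^2|q|^2}$, and its inward speed is $\epsilon\phi_t/W$. Choose a smooth positive $g$ on $S^n$ with
\[
\epsilon^{\alpha-1}W\,g(\nu_\epsilon(q))=\gamma(q)+\epsilon\quad\text{for }\ q\in E.
\]
By homogeneity, wherever $D\phi\in E$ the flow by $gF$ takes the form
\begin{equation}\label{eq:graph}
\phi_t=\big(\gamma(D\phi)+\epsilon\big)F_\epsilon(D\phi,D^2\phi).
\end{equation}
Here $F_\epsilon(q,X)$ is non-decreasing in $X$ and converges locally uniformly to $F(\nu_0,X)$ as $\epsilon\to0$.

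Fix $\eta\in(0,1)$. We claim that, for small $\epsilon$, the closed epigraphs of $\epsilon(v+\eta t)$ form a subsolution on $[0,T)$, and the open epigraphs of $\epsilon v(y,(1-\eta)t)$ form a supersolution.

If $\phi$ touches $v+\eta t$ from below, then $D\phi\in E$ and $D^2\phi\le(Q+\sigma R)^{-1}$. So the right side of \eqref{eq:graph} is at most
\[
(\gamma+\epsilon)(\sigma'+o(1))\le\gamma\sigma'+\eta=\phi_t.
\]
If $\phi$ touches $v(y,(1-\eta)t)$ from above, then $\phi_t=(1-\eta)\sigma'\gamma$, with $\sigma$ and $\sigma'$ evaluated at $(1-\eta)t$. There is nothing to prove if $\gamma=0$. Otherwise $D^2\phi\ge(Q+\sigma R)^{-1}$, and the right side of \eqref{eq:graph} is at least $\gamma(\sigma'-o(1))\ge\phi_t$. The errors are uniform for $t\le T$, so the claim follows.

Let $\Omega$ be the open epigraph of $\epsilon v(\cdot,0)$. By Proposition \ref{prop:compare} with $m=1$, its evolution lies between the two barriers. Therefore, if $\eta$ and then $\epsilon$ are small, $w_\Omega(0,\epsilon\sigma_j/2)$ is as close as we like to $s(\sigma_j)$ for $j=1,2,3$. So $w_\Omega$ is not concave on the $x_{n+1}$-axis.
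\end{proof}

Finally, admissibility cannot be omitted from Corollary \ref{cor:Harnack}, even for eternal, strictly convex solutions with bounded curvature.

\begin{example}
Take $n=\alpha=1$. Set $m(x):=\frac{x-1}{x+1}$ and $k(q):=2-\sqrt{1-q^2}$. For $\nu=(q,-1)/\sqrt{1+q^2}$ with $|q|<1$, define
\[
f(\nu,\kappa):=\frac{3-k(q)m(x)}{\sqrt{1+q^2}},\quad\text{where }\ x:=\Big(\frac{1-q^2}{1+q^2}\Big)^{3/2}\kappa^{-1}.
\]
For all other $\nu$, put $f:=5/\sqrt2$. Then $f$ is positive and continuous on $S^1\times(0,\infty)$. It is non-decreasing and inverse-concave, because
\[
\frac1{3-km(x)}=\frac{x+1}{(3-k)x+3+k}
\]
is increasing and concave in $x>0$ for $1\le k\le2$.

Let $\sigma:\R\to(1,\infty)$ solve $\sigma'=m(\sigma)$ with $\sigma(0)=2$, and consider the hyperbolas
\[
v(y,t):=3t+\sqrt{\sigma^2+y^2}-2\sigma.
\]
With $q=v_y$, we have $v_{yy}=(1-q^2)^{3/2}/\sigma$, so that $x=\sigma$. We also have $v_t=3-k(q)m(\sigma)$. So the graphs of $v$ move with speed $f$, and their curvature lies in $(0,1)$. At the tip, $F=3-\sigma'$ and
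\[
\partial_tF=-m'(\sigma)m(\sigma)<0.
\]
Thus \eqref{eq:Harnack} fails, with $V=0$, as soon as $t_0$ is sufficiently negative.
\end{example}

\begin{remark}
Theorem \ref{thm:converse} is not a complete converse. Its proof uses $\alpha\ge1$ to make $\int^\infty\rho^{\alpha-2}\,d\rho$ diverge, and we do not know whether the statement is true for $\alpha<1$. Nor do we know whether one can take $g\equiv1$, that is, whether a single homogeneous isotropic speed which is not inverse-concave can make every $w_\Omega$ concave. It is known that convexity itself can be lost when the restriction of $f$ to the boundary of the positive cone is not inverse-concave \cite[Theorem 3]{AMZ}. Theorem \ref{thm:converse} also detects failures of inverse-concavity which occur only in the interior of the cone.
\end{remark}

\end{document}
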